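# Removing secondary finite-size effects from simulations of hindered ion transport with a single counter-potential

Claude

*Autonomous unpublished manuscript*

## Abstract

Molecular simulations of ion transport through nanopores suffer from large artifacts caused by lateral periodic replicates. The ideal conductor/dielectric model (ICDM) corrects the spurious force on the traversing ion. It does not correct the secondary effects that arise when other ions respond to the replicates, and the remedy proposed for those is a larger box. Here, we show that under the continuum assumptions of the ICDM, both kinds of artifact can be removed at a fixed box size. For any number of ions and arbitrary interactions inside the pore, the spurious energy is a quadratic function of one collective variable, up to an explicitly bounded remainder. We construct a counter-potential, quadratic in a dipole moment of the cell, that cancels this function in every configuration. This gives error bounds for ion distributions, free energy profiles and, for reversible diffusive dynamics, translocation timescales with any number of barriers. For the parameters of two systems in which the ICDM was reported to fail, the residual pair interaction is at most 1.1% and 4.6% of the leading coefficient. We also show that secondary effects have no general size threshold: when $n$ like ions move in concert, the fraction of the artifact captured by the ICDM tends to $1/n$ in large boxes.

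## I. Introduction

The passage of ions through sub-nanometer pores controls the selectivity of biological channels and synthetic membranes. Individual passage events are hard to observe, so much of what is known about them comes from molecular dynamics (MD). These simulations are usually periodic in the plane of the membrane. Because a low-permittivity membrane screens poorly, the periodicity can change translocation times by many orders of magnitude [1].

Shoemaker and Haji-Akbari [2] addressed this problem with the ICDM, which integrates the excess electrostatic force on the traversing ion. Like corrections for ion solvation [3,4], it assumes that continuum theory describes the long-wavelength response. Khalifa, Shoemaker and Haji-Akbari [5] then identified *secondary* finite-size effects: the replicates also displace non-traversing ions, which act back on the traversing one. They concluded that such effects must be avoided, and suggested enlarging the box until the ICDM correction falls below about $5k_BT$. They also introduced a Markov state model for extrapolating passage times over several barriers, which uses Arrhenius rates between adjacent basins.

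In this work, we correct the secondary effects. Predicting how the ions rearrange would require solving a many-body problem. We avoid that problem by cancelling the spurious energy before any average is taken.

Several ingredients have precedents. Capacitive cell-size errors, and their removal at constant potential, are well known for electrochemical reactions [6,7]. A capacitive correction has also been applied to single-ion profiles across a two-dimensional membrane [8]. Finite-field and potentiostat methods control the voltage in MD [9–11]. Our collective variable is the Shockley–Ramo displacement charge [12], which is familiar from ion channel theory [13]. Embedding an explicit region in a continuum is also standard [14].

Our contribution is an explicit many-body error bound at finite box size, together with a counter-potential that reduces the error to this bound. The construction covers a dielectric filtrate, for which simply fixing the voltage overcorrects in large boxes. All results are analytical and rest on the assumptions stated below. We report no simulations.

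Section II defines the model, and Section III derives the electrostatic estimates. Section IV presents the correction and its consequences, and Section V concludes.

## II. Overview of the model

We make three assumptions.

**(A1) Geometry.** The cell is neutral and periodic only laterally, with a square cross section of side $L$ and area $A$. The feed is an ideal conductor whose surface is at $z=0$. The region $z>0$ consists of finitely many dielectric layers with relative permittivity $\epsilon(z)\ge1$. The thermodynamic limit is $L\to\infty$ with the layers fixed.

**(A2) Explicit charges.** Coordinates $X$ describe charges $q_i$ at positions $\mathbf r_i$, which may include ions, pore water and functional groups. Those not immersed in the feed lie in a *core*, a cylinder of diameter $a\le L/4$ spanning $0\le z\le b$. The core ends in the filtrate, with $\epsilon=\epsilon_f$ for $b<z<b+w$. The energy $\mathcal H_\infty(X)$ of an isolated pore is arbitrary.

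**(A3) Linear response.** Everything else is equilibrated with $X$ and responds to embedded charges as the continuum does. Periodicity enters only through electrostatics. As in the slab corrections of the ICDM, ions that crossed earlier form uniform sheets above $b$, with total charge $Q_0$ per cell.

By neutrality, the feed carries the same charge as a grounded conductor, so we set its potential to zero. Define

$$
d=\int_0^b\frac{dz}{\epsilon},\qquad \phi(z)=\frac1d\int_0^z\frac{dz'}{\epsilon},\qquad C=\frac{\epsilon_0A}{d},\qquad Q=\sum_iq_i\phi(z_i), \tag{1}
$$

with $\phi=0$ in the feed. Here, $C$ is the capacitance of the slab $0<z<b$, and $Q$ is the displacement charge.

Let $G$ be the Green's function of the nonperiodic medium, and let $\mathbf R$ run over the lateral lattice $L\mathbb Z^2$. The excess potential is $G^{\rm ex}(\mathbf r,\mathbf r')=\sum_{\mathbf R\ne0}G(\mathbf r+\mathbf R,\mathbf r')$. The sheets produce the potential $Q_0\phi/C$ in the core. Up to a constant, the energy per cell is therefore

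$$
\mathcal H_L=\mathcal H_\infty+W,\qquad W=\frac12\sum_{i,j}q_iq_jG^{\rm ex}(\mathbf r_i,\mathbf r_j)+\frac{QQ_0}{C}. \tag{2}
$$

The single function $W$ generates both primary and secondary effects. With its fields and averages evaluated exactly, the ICDM subtracts from the free energy profile a correction defined by

$$
\frac{d\,\Delta\mathcal F_{\rm corr}}{dz_1}=\left\langle\frac{\partial W}{\partial z_1}\right\rangle_{L,z_1}. \tag{3}
$$

The average is taken in the finite system at a fixed height $z_1$ of the traversing ion.

## III. Methods

### A. Heat-kernel form of the excess potential

The lateral Fourier transform $g_k(z,z')$ of $\epsilon_0G$ solves

$$
(-\partial_z\epsilon\,\partial_z+\epsilon k^2)\,g_k=\delta(z-z'),\qquad g_k(0,z')=0 .
$$

Hence $g_k=\int_0^\infty e^{-k^2t}P_t\,dt$. Here, $P_t(z,z')$ is the transition density, with respect to $\epsilon\,dz$, of the diffusion with generator $\epsilon^{-1}\partial_z\epsilon\,\partial_z$ absorbed at zero. This diffusion is an auxiliary device, and its "time" $t$ has units of area. With $\boldsymbol\rho$ the lateral separation,

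$$
\epsilon_0G^{\rm ex}=\int_0^\infty P_t(z,z')\,\theta_t(\boldsymbol\rho)\,dt,\qquad \theta_t(\boldsymbol\rho)=\sum_{\mathbf R\neq0}\frac{e^{-|\mathbf R+\boldsymbol\rho|^2/4t}}{4\pi t}. \tag{4}
$$

Let $g_k^D$ be the Green's function with both $z=0$ and $z=b$ grounded. Let $s_k$ solve the homogeneous equation with $s_k(0)=0$ and $s_k(b)=1$. For $z,z'\in[0,b]$,

$$
g_k(z,z')=g_k^D(z,z')+s_k(z)\,s_k(z')\,g_k(b,b), \tag{5}
$$

because $g_k-g_k^D$ solves the homogeneous equation in each argument and vanishes when either argument is zero.

The standard exit formula for one-dimensional diffusions [15] gives $s_k(z)=\phi(z)\,\mathbb E\,e^{-k^2T_z}$. Here, $T_z\geq 0$ is the exit time from $(0,b)$ starting at $z$, conditioned on exit at $b$. Its mean is

$$
\bar T(z)=-\left.\frac{\partial\ln s_k(z)}{\partial(k^2)}\right|_{k=0}. \tag{6}
$$

Write $p_t=P_t(b,b)$, and let $T=T_z+T_{z'}$ with independent summands. The last term of Eq. (5) is the Laplace transform of a convolution. Inverting it and substituting into Eq. (4) yields

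$$
\epsilon_0G^{\rm ex}=\epsilon_0G_D^{\rm ex}+\phi(z)\phi(z')\,\mathbb E\int_0^\infty p_t\,\theta_{t+T}(\boldsymbol\rho)\,dt, \tag{7}
$$

where $G_D^{\rm ex}$ is the excess potential between two grounded planes.

### B. Estimates for the lattice sum

Set $t_*=A/4\pi$ and $\Lambda(t)=1/[4\pi\max(t,t_*)^2]$. We show that for all $t>0$ and $\rho\le L/4$,

$$
0\le\partial_t\theta_t(0)\le\Lambda(t),\qquad |\theta_t(\boldsymbol\rho)-\theta_t(0)|\le\frac{\rho^2}{4}\Lambda(t). \tag{8}
$$

By scaling, take $L=1$. We use two rapidly convergent sums over $\mathbb Z^2\setminus\{0\}$:

$$
S_0=\sum e^{-\pi R^2}<0.19,\qquad S_1=\pi\sum R^2e^{-\pi R^2}<0.60 .
$$

First consider $t\ge t_*$. Poisson summation gives

$$
\theta_t(\boldsymbol\rho)=\sum_{\mathbf k\in2\pi\mathbb Z^2}e^{-k^2t}\cos(\mathbf k\cdot\boldsymbol\rho)-\frac{e^{-\rho^2/4t}}{4\pi t}. \tag{9}
$$

Let $B(t)=\sum k^2e^{-k^2t}$. Each nonzero term of $4\pi t^2B$ decreases for $t\ge t_*$, and the sum equals $S_1$ at $t_*$. Thus $0\le B\le\Lambda$, and $\partial_t\theta_t(0)=\Lambda-B$ obeys Eq. (8). Also,

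$$
\theta_t(\boldsymbol\rho)-\theta_t(0)=\frac{1-e^{-\rho^2/4t}}{4\pi t}-\sum_{\mathbf k}e^{-k^2t}\,[1-\cos(\mathbf k\cdot\boldsymbol\rho)].
$$

The first term lies in $[0,\rho^2\Lambda/4]$. By fourfold symmetry, the sum lies in $[0,\rho^2B/4]$. Their difference therefore obeys Eq. (8).

Next consider $t\le t_*$. Put $\alpha=1/4t\ge\pi$, and note that $\Lambda=4\pi$. Since $\alpha^3e^{-\alpha R^2}$ decreases for $\alpha\ge3$,

$$
0\le\partial_t\theta_t(0)=\frac{4\alpha^2}{\pi}\sum(\alpha R^2-1)e^{-\alpha R^2}\le4\pi S_1 .
$$

Pairing $\mathbf R$ with $-\mathbf R$ gives

$$
\theta_t(\boldsymbol\rho)-\theta_t(0)=\frac\alpha\pi\sum e^{-\alpha R^2}\left[e^{-\alpha\rho^2}\cosh(2\alpha\mathbf R\cdot\boldsymbol\rho)-1\right].
$$

The bracket is at least $-\alpha\rho^2$, so the difference is at least $-\pi S_0\rho^2$. For the upper bound, use $\cosh v-1\le(v/v_0)^2(\cosh v_0-1)$ for $|v|\le v_0=\alpha R/2$. With fourfold symmetry, the difference is at most

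$$
\frac{4\alpha\rho^2}{\pi}\sum e^{-\alpha(R^2-R/2)}\left(1-e^{-\alpha R/2}\right)^2 .
$$

The function $\alpha e^{-\alpha/2}(1-e^{-\alpha/2})^2$ is at most $\pi e^{-\pi/2}(1-e^{-2})^2<0.49$ on $[\pi,4]$, and at most $4e^{-2}<0.5414$ for $\alpha\ge4$. The four nearest neighbors thus contribute less than $2.76\rho^2$. The remaining terms contribute at most

$$
4\rho^2\sum_{R>1}e^{-\pi(R^2-R/2)}<0.28\rho^2 .
$$

The total is below $\pi\rho^2=\rho^2\Lambda/4$, which completes the proof of Eq. (8).

Restoring $L$, Eqs. (8) and (9) show that $\theta_t(0)$ increases to $1/A$ and is at least $1/A-1/4\pi t$. It is also nonnegative, so

$$
0\le\frac1A-\theta_t(0)\le\frac{1}{4\pi\max(t,t_*)}. \tag{10}
$$

### C. Screening by the filtrate

By Dirichlet's principle, $1/g_k(b,b)$ is the minimum of $\int_0^\infty\epsilon\,(f'^2+k^2f^2)\,dz$ over functions with $f(0)=0$ and $f(b)=1$. The interval $(0,b)$ contributes at least $1/d$. The interval $(b,b+w)$ contributes at least $\epsilon_fk\tanh kw$, its minimum with a free upper end. At $k_*=t_*^{-1/2}=2\sqrt\pi/L$, this gives

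$$
g_{k_*}(b,b)\le\frac d\Gamma,\qquad \Gamma=1+\epsilon_f\,d\,k_*\tanh(k_*w). \tag{11}
$$

The trial function equal to $\phi$ below $b$ and to $e^{-k(z-b)}$ above it shows that $g_k(b,b)\to d$ as $k\to0$. Hence $\int_0^\infty p_t\,dt=d$.

By the spectral theorem, $p_t=\int e^{-m^2t}d\nu(m)$ for a positive measure $\nu$. Therefore $d\nu/(m^2d)$ is a probability measure, whose averages we denote by an overline. With $\xi=m^2t_*$ and $\omega=\xi/(1+\xi)$, Eq. (11) reads

$$
\overline\omega\le1/\Gamma .
$$

We need two consequences. Let $E_n(\xi)=\int_1^\infty e^{-\xi v}v^{-n}dv$. From $E_2=e^{-\xi}-\xi E_1$ and $E_1\ge E_2$, we have $E_2\le e^{-\xi}/(1+\xi)$. It follows that

$$
1-e^{-\xi}+\xi E_2\le\omega\left[1+\frac{1-e^{-\xi}}{\xi}\right]\le2\omega .
$$

Integrating over $t$ at fixed $m$ then gives

$$
\int_0^\infty p_t\Lambda\,dt=\frac{4\pi d}{A^2}\;\overline{1-e^{-\xi}+\xi E_2(\xi)}\le\frac{8\pi d}{A^2\Gamma}. \tag{12}
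$$

Similarly, $1-e^{-\xi}\le2\omega$, and the inequality $E_1(\xi)<e^{-\xi}\ln(1+1/\xi)$ [16] gives $\xi E_1\le-\omega\ln\omega$. The function $\omega(2-\ln\omega)$ is concave and increasing on $(0,1]$. By Jensen's inequality,

$$
\frac Ad\int_0^\infty\frac{p_t\,dt}{4\pi\max(t,t_*)}=\overline{1-e^{-\xi}+\xi E_1(\xi)}\le\frac{2+\ln\Gamma}{\Gamma}. \tag{13}
$$

## IV. Results and Discussion

### A. Reduction of the artifacts to one collective variable

Let $\gamma=G^{\rm ex}(\mathbf r_b,\mathbf r_b)$, where $\mathbf r_b$ is a point at height $b$. This is a single image sum of the type already used in the ICDM. Define a core length $\ell$ by

$$
\ell^2=\frac{a^2}4+\max_{z,z'\in[0,b]}\phi(z)\phi(z')\,[\bar T(z)+\bar T(z')].
$$

Let $m_1^2$ be the lowest Dirichlet eigenvalue of $-\epsilon^{-1}\partial_z\epsilon\,\partial_z$ on $(0,b)$. Assume $m_1(L-a)\ge2$, and choose any $\mu$ with $2/(L-a)\le\mu\le m_1$.

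Our central result is that, for all $\mathbf r$ and $\mathbf r'$ in the core,

$$
\boxed{\,G^{\rm ex}(\mathbf r,\mathbf r')=\gamma\,\phi(z)\phi(z')+\mathcal E(\mathbf r,\mathbf r'),\qquad|\mathcal E|\le\eta\,} \tag{14}
$$

where

$$
1-\frac{2+\ln\Gamma}{\Gamma}\le C\gamma\le1, \tag{15}
$$

$$
C\eta=\frac{8\pi\ell^2}{A\,\Gamma}+\frac{A\mu^2}{8\pi}\sum_{\mathbf R\ne0}K_0\big(\mu(R-a)\big). \tag{16}
$$

Here, $K_0$ is the modified Bessel function. The first term of Eq. (16) is suppressed both by the small size of the core and by the dielectric contrast. The second is exponentially small in $L$.

To prove these statements, set $z=z'=b$ and $\rho=0$ in Eq. (4), which gives

$$
\epsilon_0\gamma=\int_0^\infty p_t\,\theta_t(0)\,dt. \tag{17}
$$

Equation (15) follows from $\int p_t\,dt=d$ and Eqs. (10) and (13).

Since $\Lambda$ is nonincreasing, Eq. (8) implies

$$
|\theta_{t+T}(\boldsymbol\rho)-\theta_t(0)|\le\left(T+\frac{\rho^2}4\right)\Lambda(t).
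$$

Subtracting $\phi(z)\phi(z')$ times Eq. (17) from Eq. (7), and using Eq. (12), we obtain

$$
|\mathcal E|\le|G_D^{\rm ex}|+\frac{8\pi d\,\ell^2}{\epsilon_0A^2\Gamma}.
$$

It remains to bound $G_D^{\rm ex}$. In terms of the normalized Dirichlet eigenfunctions $\psi_j$, the grounded Green's function at lateral distance $r$ is

$$
\epsilon_0G_D=\frac1{2\pi}\sum_j\psi_j(z)\psi_j(z')K_0(m_jr).
$$

The eigenfunctions satisfy $\sum_j\psi_j(z)^2/m_j^2=g_0^D(z,z)=d\,\phi(1-\phi)\le d/4$. Moreover, $v^2K_0(v)$ decreases for $v\ge2$, because $K_1>K_0$. For $\mu r\ge2$, the Cauchy–Schwarz inequality therefore gives

$$
\epsilon_0|G_D|\le\frac{d\mu^2}{8\pi}K_0(\mu r).
$$

Summing over replicates, for which $r\ge R-a$, completes the proof of Eqs. (14) and (16).

Substituting Eq. (14) into Eq. (2) yields

$$
W=\frac\gamma2Q^2+\frac{QQ_0}{C}+\mathcal R,\qquad|\mathcal R|\le\frac\eta2\|q\|^2, \tag{18}
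$$

where $\|q\|$ may be taken as the sum of $|q_i|$ over the core.

A smaller norm is available when the core contains neutral molecules. The kernel $\mathcal E$ solves $\nabla\cdot\epsilon\nabla f=0$ in each argument. Equation (18) therefore also holds with $\|q\|=\sup|\sum_iq_if(\mathbf r_i)|$, taken over solutions with $|f|\le1$ in the core. To see this, apply the definition to each argument of $\mathcal E$ in turn.

A function harmonic in a ball of radius $r_0$ satisfies, at the center,

$$
|\nabla f|\le\frac{3}{2r_0}\sup|f|. \tag{19}
$$

A bond of length $l$ with charges $\pm q$, lying at least $r_0$ inside a homogeneous part of the core, thus adds at most $3|q|l/2r_0$ to $\|q\|$.

The leading term of Eq. (18) accounts for the direction of the shift observed for trailing chlorides in Ref. [5]. For two like ions with the leading one fixed, $Q^2$ increases with the height of the trailing ion. The weight $e^{-\beta\gamma Q^2/2}$, with $\beta=1/k_BT$, therefore pushes that ion toward the feed.

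### B. A counter-potential for primary and secondary effects

One could subtract the first two terms of Eq. (18) directly from the force field. That would make the forces depend on an assumed conductor position and dielectric profile. We now achieve the same cancellation with a term in which the continuum parameters enter only through scalar constants.

Choose a function $\zeta(z)$ whose derivative is a window. The window $\zeta'$ equals one on an interval containing $[0,b]$, and tapers to zero inside the feed and inside the filtrate. In molecular water, the tapers should be smooth on the molecular scale, so that (A3) is reasonable. Define

$$
M=\sum_{\text{all atoms}}q_i\,\zeta(z_i),\qquad J=\int\zeta'^2dz,\qquad d_1=\int_b^\infty\frac{\zeta'^2}{\epsilon}\,dz .
$$

Let $\bar M$ be the mean of $M$ in the unbiased cell with no explicit charges in the core. It includes the sheets and any intrinsic interfacial dipole layers. The counter-potential is

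$$
\boxed{\,U_c=-\frac{(M-M_r)^2}{2\epsilon_0A\,(J+\delta)}\,} \tag{20}
$$

with

$$
\delta=\frac{d}{C\gamma}-d-d_1,\qquad M_r=\bar M-\frac{d}{C\gamma}Q_0. \tag{21}
$$

Note that $J+\delta>0$, because $J\ge d+d_1$. Evaluating $U_c$ and its forces requires one sum over the atoms per time step.

We claim that adding $U_c$ gives the explicit coordinates the effective energy

$$
\mathcal H_c=\mathcal H_\infty+\mathcal R+\text{const}. \tag{22}
$$

To prove this, write

$$
e^{-\beta U_c}\propto\int d\sigma\,\exp\left\{-\frac{\beta}{\epsilon_0A}\left[\sigma(M-M_r)+\frac{\sigma^2}{2}(J+\delta)\right]\right\}.
$$

The neutral charge density $-\sigma\zeta''(z)/A$ produces the vacuum potential $\sigma\zeta/\epsilon_0A$. Inserting it into the cell changes the Coulomb energy by exactly $(\sigma M+\sigma^2J/2)/\epsilon_0A$. At fixed $\sigma$, we are therefore dealing with the original system plus an embedded charge distribution, to which (A3) applies.

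In the medium, the potential $\psi$ of this distribution obeys $\epsilon\psi'=\sigma\zeta'/\epsilon_0A$ for $z>0$, with $\psi(0)=0$. It equals $\sigma d\,\phi/\epsilon_0A$ in the core, and its self-energy is $\sigma^2(d+d_1)/2\epsilon_0A$. The free energy at fixed $X$ and $\sigma$ is thus

$$
\mathcal H_L+\frac{1}{\epsilon_0A}\left[\sigma\,(Qd+\bar M-M_r)+\frac{\sigma^2}2(d+d_1+\delta)\right].
$$

Integrating over $\sigma$ gives

$$
\mathcal H_c=\mathcal H_L-\frac{(Qd+\bar M-M_r)^2}{2\epsilon_0A\,(d+d_1+\delta)}+\text{const}. \tag{23}
$$

With Eq. (21), the subtracted term is $\gamma Q^2/2+QQ_0/C$ plus a constant. Equations (2) and (18) then give Eq. (22).

Although $U_c$ is concave, it leaves the Coulomb quadratic form nonnegative whenever $\delta\ge0$. This holds at the atomic level, without (A3). If $\bar E(z)$ is the laterally averaged normal field, Gauss's law gives $M=-\epsilon_0A\int\bar E\zeta'dz$. Hence

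$$
\frac{M^2}{2\epsilon_0AJ}\le\frac{\epsilon_0A}{2}\int\bar E^2dz,
$$

and the right side is the laterally uniform part of the Coulomb energy.

For $Q_0=0$, the choice $\delta=0$ amounts to holding two transparent electrodes at the open-circuit voltage, and it needs no dielectric parameters. By Eqs. (15) and (23), it leaves an additional term of magnitude at most

$$
\max\left(\frac{2+\ln\Gamma}{\Gamma},\frac{d_1}{d}\right)\frac{Q^2}{2C}.
$$

This vanishes as the permittivity above the core diverges, in line with constant-potential electrochemistry [7]. For finite $\epsilon_f$, however, $A\theta_t(0)\le1$ tends to zero at each $t$ as $L\to\infty$. Dominated convergence in Eq. (17) then gives $C\gamma\to0$. Fixing the voltage thus eventually subtracts far more than the artifact itself, and the shift $\delta$ prevents this.

### C. Free energies and passage times in the thermodynamic limit

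Suppose that $\|q\|\le\bar q$ in all accessible configurations. Then $\mathcal R$ lies in an interval of length

$$
\Delta=\eta\,\bar q^{\,2}.
$$

By Eq. (22), every equilibrium distribution of the explicit coordinates is within a factor $e^{\pm\beta\Delta}$ of its thermodynamic limit. This includes the distribution of trailing ions at a fixed position of the leading ion.

For any order parameter $\lambda(X)$, the difference $\mathcal F_c(\lambda)-\mathcal F_\infty(\lambda)$ equals $-k_BT\ln\langle e^{-\beta\mathcal R}\rangle_{\infty,\lambda}$ up to a constant. Therefore

$$
\Big|[\mathcal F_c(\lambda)-\mathcal F_c(\lambda')]-[\mathcal F_\infty(\lambda)-\mathcal F_\infty(\lambda')]\Big|\le\Delta. \tag{24}
$$

For kinetics, assume in addition that $X$ follows reversible overdamped dynamics, with a diffusion tensor $\mathbf D(X)$ that is the same in both systems. Make the target basin absorbing. As in Ref. [5], define the translocation timescale as the slowest decay time:

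$$
\frac1\tau=\inf_f\frac{\int\nabla f\cdot\mathbf D\nabla f\;e^{-\beta\mathcal H}dX}{\int f^2e^{-\beta\mathcal H}dX},
$$

where $f$ vanishes on the target. Replacing $\mathcal H_\infty$ by $\mathcal H_c$ changes each quotient by at most a factor $e^{\beta\Delta}$, which is the Holley–Stroock argument [17]. Consequently,

$$
e^{-\beta\Delta}\le\frac{\tau_c}{\tau_\infty}\le e^{\beta\Delta}. \tag{25}
$$

This bound requires no reaction coordinate, Arrhenius approximation or knowledge of $\mathbf D$. It holds for any number of barriers, including barriers near $k_BT$, where Ref. [5] noted that its Markov state model becomes questionable.

Existing equilibrium data can also be corrected. Zwanzig's identity [18] gives

$$
\mathcal F_\infty(\lambda)=\mathcal F_L(\lambda)-k_BT\ln\left\langle e^{\beta W}\right\rangle_{L,\lambda}+\text{const}. \tag{26}
$$

Dropping $\mathcal R$ from $W$ changes free energy differences by at most $\Delta$. Only the histogram of $Q$ at each $\lambda$ is then needed. The counter-potential is preferable when the artifact suppresses the configurations that dominate this average. After it is applied, the same identity with $\mathcal R$ in place of $W$ removes the remaining equilibrium error exactly, using weights that differ by at most a factor $e^{\beta\Delta}$.

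### D. How large is the residual error?

Consider a membrane of permittivity $\epsilon_p$ on $(0,h)$, with the core extending a distance $s=b-h$ into the filtrate. The solution $s_k(z)$ is proportional to $\sinh(kz)/\epsilon_p$ in the membrane. In the filtrate, it continues as

$$
\frac{\sinh kh\,\cosh k(z-h)}{\epsilon_p}+\frac{\cosh kh\,\sinh k(z-h)}{\epsilon_f}.
$$

Expanding Eq. (6) gives $\bar T(z)=v(b)-v(z)$, where $v=z^2/6$ in the membrane, $v\ge h^2/6$ in the filtrate, and

$$
v(b)=\frac{h^2}6+\frac{s^2}2+\frac{s\,(h^2-s^2)}{3\epsilon_fd}.
$$

In both regions, $v\ge h^2\phi^2/6$. With $u=\phi(z)\phi(z')$, the quantity maximized in $\ell^2$ is thus at most $u\,[2v(b)-h^2u/3]$. Hence

$$
\ell^2\le\frac{a^2}{4}+\frac{3v(b)^2}{h^2}.
$$

Table I evaluates the bounds with the parameters tabulated in Ref. [5], for square cells of the same areas. We take the pore diameter $a=0.86$ nm and $s=0.7$ nm, and read the listed membrane boundary $z_m$ as 8.7 Å. In the notation of that work, $h=z_m-z_{c,1}$ and $w=z_M-z_m-s$.

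The value $\mu=2\ {\rm nm}^{-1}$ is admissible in every row. Indeed, $\mu h<\pi$, $\mu s<\pi$ and $\epsilon_p\cot\mu h+\epsilon_f\cot\mu s>0$, which imply $\mu<m_1$ by Sturm's oscillation theorem.

**Table I.** The closed-form bounds (15) and (16) at 300 K. The last two columns are upper bounds.

| $A$ (nm²) | $\epsilon_p$ | $\epsilon_f$ | $h$ (nm) | $w$ (nm) | $\Gamma$ | $\beta\gamma e^2/2$ | $\beta\eta e^2/2$ | $\eta/\gamma$ |
|---|---|---|---|---|---|---|---|---|
| 12.54 | 1.407 | 71.9 | 1.330 | 2.26 | 68.3 | 24.2–26.7 | 1.1 | 0.046 |
| 51.82 | 1.086 | 70.7 | 1.452 | 2.05 | 36.9 | 7.7–9.1 | 0.085 | 0.011 |
| 102.81 | 1.045 | 64.0 | 1.481 | 2.15 | 21.3 | 3.7–4.9 | 0.040 | 0.011 |
| 206.04 | 1.023 | 68.9 | 1.498 | 2.06 | 12.8 | 1.6–2.6 | 0.017 | 0.011 |

The first two rows correspond to the systems in which Ref. [5] found secondary effects. For two monovalent ions in the 51.82 nm² cell, the worst-case error is $\Delta<0.7k_BT$. By comparison, the uncorrected term $\gamma Q^2/2$ exceeds $30k_BT$ at $|Q|=2e$. Treating pore water explicitly increases $\bar q$, and hence $\Delta$. In the smallest cell, the bound on $\Delta$ is several $k_BT$, and the final reweighting step is advisable.

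### E. Persistence of secondary effects in large systems

Finally, we compare the two corrections as $L\to\infty$, taking $Q_0=0$. We first show that

$$
\eta/\gamma=O(1/L). \tag{27}
$$

Equation (16) gives $\eta=O(L^{-4})$. If $\epsilon_\infty$ is the permittivity of the outermost layer, the minimization in Section III C gives $1/g_k(b,b)=1/d+\epsilon_\infty k+O(k^2)$. The monotone function $\Pi(t)=\int_t^\infty p_{t'}dt'$ therefore satisfies

$$
\int_0^\infty e^{-k^2t}\,\Pi(t)\,dt=\frac{d-g_k(b,b)}{k^2}\sim\frac{\epsilon_\infty d^2}{k}\qquad(k\to0).
$$

Karamata's Tauberian theorem for monotone densities [19] yields $\Pi(t)\sim\epsilon_\infty d^2/\sqrt{\pi t}$. By Eq. (10), $\theta_t(0)\ge1/2A$ for $t\ge2t_*$. Thus $\epsilon_0\gamma\ge\Pi(2t_*)/2A$, which is of order $L^{-3}$. This proves Eq. (27), so the error left by the counter-potential is of smaller order than $\gamma$.

The error left by the ICDM is in general of order $\gamma$ itself. For a smooth $\mathcal H_\infty$ with integrable force, the mean-force formula and Eq. (3) give

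$$
\begin{aligned}
\frac{d}{dz_1}\left(\mathcal F_L-\Delta\mathcal F_{\rm corr}-\mathcal F_\infty\right)&=\frac{{\rm Cov}\left(\partial_{z_1}\mathcal H_\infty,\,e^{-\beta W}\right)}{\langle e^{-\beta W}\rangle}\\
&=-\frac{\beta\gamma}2\,{\rm Cov}\left(\partial_{z_1}\mathcal H_\infty,\,Q^2\right)+O(\gamma^2+\eta).
\end{aligned} \tag{28}
$$

All averages refer to the infinite system at fixed $z_1$. Unless the last covariance vanishes, secondary and primary effects have the same order.

Concerted motion shows that the secondary part can dominate. Consider $n\ge2$ ions of equal charge $q$, with $\mathcal H_\infty=V(z_1)+U(Y)$. The coordinates $Y$ comprise the lateral positions and the differences $z_i-z_1$. The functions $V$ and $U$ are arbitrary, except that over the range of $z_1$ considered, all ions remain at least $r_0$ inside the part of the core where $\epsilon=\epsilon_p$.

Differentiating the partition function at fixed $Y$ gives

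$$
\frac{d}{dz_1}(\mathcal F_L-\mathcal F_\infty)=\sum_{i=1}^n\left\langle\frac{\partial W}{\partial z_i}\right\rangle_{L,z_1},
$$

whereas Eq. (3) retains only the term $i=1$. By Eq. (14),

$$
\frac{\partial W}{\partial z_i}=\frac{\gamma qQ}{\epsilon_pd}+q^2\sum_j\partial_z\mathcal E(\mathbf r_i,\mathbf r_j).
$$

The first term is the same for all $i$, and it is at least $n\gamma q^2r_0/(\epsilon_pd)^2$. By Eq. (19), the second has magnitude at most $3nq^2\eta/2r_0$. Its size relative to the first is therefore at most $\chi=\tfrac32(\eta/\gamma)(\epsilon_pd/r_0)^2$. For $\chi<1$,

$$
\frac1n\,\frac{1-\chi}{1+\chi}\le\frac{d\,\Delta\mathcal F_{\rm corr}/dz_1}{d(\mathcal F_L-\mathcal F_\infty)/dz_1}\le\frac1n\,\frac{1+\chi}{1-\chi}. \tag{29}
$$

By Eq. (27), the fraction captured by the ICDM tends to $1/n$. Whenever $\chi\ll1$, a correction at the proposed $5k_BT$ threshold leaves an error of about $5(n-1)k_BT$.

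This remains true however tightly $U$ constrains the ions, so the error can be present even when the trailing-ion distributions look the same in every box. The covariance in Eq. (28) may be small for a particular pore, and the agreement between the larger boxes of Ref. [5] is compatible with this result.

## V. Conclusions

Within the continuum description underlying the ICDM, primary and secondary finite-size effects come from one quadratic function of the displacement charge, up to the remainder bounded in Eq. (16). The counter-potential of Eq. (20) cancels that function for any number of ions and any local interactions. It yields the bounds (24) and (25) on free energies and translocation timescales at a fixed box size. A correction based only on the force on the traversing ion can instead miss most of the artifact, even in arbitrarily large boxes.

These statements depend on (A1)–(A3), and the explicit constants apply to square cells. The kinetic bound also assumes reversible diffusion with a common diffusion tensor. Nonlinear response outside the core, errors in the constants of Eq. (21), and hydrodynamic size effects lie outside the bounds. Assessing them requires atomistic simulations, for which the multi-ion systems of Ref. [5] are a natural test.

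## References

1. B. A. Shoemaker, T. S. Domingues and A. Haji-Akbari, *J. Chem. Theory Comput.* **18**, 7142 (2022).
2. B. A. Shoemaker and A. Haji-Akbari, *J. Chem. Phys.* **160**, 024116 (2024).
3. P. H. Hünenberger and J. A. McCammon, *J. Chem. Phys.* **110**, 1856 (1999).
4. S. J. Cox and P. L. Geissler, "Interfacial ion solvation: Obtaining the thermodynamic limit from molecular simulations," arXiv:1801.00810 (2018).
5. O. Khalifa, B. A. Shoemaker and A. Haji-Akbari, "Secondary finite-size effects and multi-barrier free energy landscapes in molecular simulations of hindered ion transport," arXiv:2508.07475 (2025).
6. K. Chan and J. K. Nørskov, *J. Phys. Chem. Lett.* **6**, 2663 (2015).
7. N. G. Hörmann, S. D. Beinlich and K. Reuter, "Converging divergent paths: Constant charge vs. constant potential energetics in computational electrochemistry," arXiv:2312.00911 (2023).
8. N. Bonnet and N. Marzari, "Ion sieving in two-dimensional membranes from first principles," arXiv:2412.13899 (2024).
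9. C. Zhang and M. Sprik, "Finite field methods for the supercell modelling of charged insulator-electrolyte interfaces," arXiv:1609.07754 (2016).
10. T. Dufils, G. Jeanmairet, B. Rotenberg, M. Sprik and M. Salanne, *Phys. Rev. Lett.* **123**, 195501 (2019).
11. F. Deißenbeck, C. Freysoldt, M. Todorova, J. Neugebauer and S. Wippermann, *Phys. Rev. Lett.* **126**, 136803 (2021).
12. W. Shockley, *J. Appl. Phys.* **9**, 635 (1938); S. Ramo, *Proc. IRE* **27**, 584 (1939).
13. B. Roux, *Biophys. J.* **95**, 4205 (2008).
14. W. Im, S. Bernèche and B. Roux, *J. Chem. Phys.* **114**, 2924 (2001).
15. K. Itô and H. P. McKean, *Diffusion Processes and Their Sample Paths* (Springer, 1965), Ch. 4.
16. M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (1964), Eq. 5.1.20.
17. R. Holley and D. Stroock, *J. Stat. Phys.* **46**, 1159 (1987).
18. R. W. Zwanzig, *J. Chem. Phys.* **22**, 1420 (1954).
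19. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.5.
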